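\documentclass[a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,stmaryrd}
\usepackage[margin=3cm]{geometry}
\usepackage[pdfborder={0 0 0}]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem*{ques}{Question}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\uu}{\underline{u}}
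\newcommand{\dx}{\,\mathrm{d}}
\newcommand{\Zreg}{Z_{\mathrm{reg}}}
\newcommand{\ii}[2]{\llbracket #1,#2\rrbracket}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\jet}{j}

\title{Volumes of fibers of smooth maps and optimal moment conditions for zeros of Gaussian fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We show that the volume of the fiber $h^{-1}(y)$ of a $\cC^p$ map on a cube is an $L^p$ function of $y$, in any dimension and codimension and for any real $p\geq 1$. We deduce that the linear statistics of the zeros of a $\cC^p$ Gaussian field have a finite $p$-th moment whenever the value of the field at each point is non-degenerate. This removes the hypothesis on the $(p-1)$-jet from the theorems of Ancona--Letendre and Gass--Stecconi, and the regularity is optimal. The result covers critical points, including those of Berry's random wave, and holomorphic fields. When jets are non-degenerate we obtain more moments: the hypotheses that were known to give the $p$-th moment give at least the moment of order $p^2$.
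\end{abstract}

\tableofcontents

\section{Introduction}

We study two questions, one deterministic and one probabilistic. The first asks how large the set of solutions of $r$ smooth equations in $n$ unknowns can be, for most choices of the right-hand side. The second asks how many finite moments the volume of the zero set of a Gaussian field has, given the regularity of the field. They have the same answer: $p$ derivatives give a finite $p$-th moment, whatever the dimensions, and in general no more. We state the deterministic result first, then its consequences for Gaussian fields and some extensions. Throughout the paper $1\leq r\leq n$.

\subsection{Volumes of the fibers of a smooth map}

Let $\I^n=[0,1]^n$ and let $\cH^d$ be the $d$-dimensional Hausdorff measure, so that $\cH^0$ counts points. For a real $s\geq 1$, the class $\cC^s$ and its norm $\|\cdot\|_s$ are understood in the H\"older sense (see Section~\ref{sec:notation}).

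Given $h:\I^n\to\R^r$, consider the function $y\mapsto\cH^{n-r}(h^{-1}(y))$. It is integrable if $h$ is $\cC^1$, by the coarea formula. It is essentially bounded if $h$ is polynomial, by B\'ezout's theorem. Between these extremes, the function $x\mapsto\epsilon^s\sin(x/\epsilon)$ has bounded $\cC^s$ norm and takes each value in $(-\epsilon^s,\epsilon^s)$ about $1/\epsilon$ times. So the best that one can hope for from a $\cC^s$ bound is an $L^s$ bound. Our first result is that it holds.

\begin{thm}[Volumes of fibers]\label{thm:fibers}
Let $s\geq 1$. There exists $C=C(n,r,s)$ such that, for all $h\in\cC^s(\I^n,\R^r)$,
\[
\int_{\R^r}\cH^{n-r}\bigl(h^{-1}(y)\bigr)^s\dx y\leq C\,\|h\|_s^r .
\]
\end{thm}

Estimates of this type go back to Yomdin \cite{Yom83,Yom85}; see also \cite{YC}. He approximated $h$ by its Taylor polynomials on small cubes and proved that powers of the size of the fibers are integrable, below a threshold depending on the regularity and on the dimensions. We use his method of approximation, which also underlies the coarse B\'ezout theorem of \cite{BPPPSS}. To our knowledge, the exponent $s$ is new for $r\geq 2$.

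To reach it, we use one scale for each singular value of the differential. If $\sigma_j$ is the $j$-th singular value of $D_xh$, then at scale $\sigma_j^{1/(s-1)}$ the relevant part of the fiber through $x$ lies in a bounded number of Lipschitz graphs of codimension $j$. This bounds the integral of $\Jac(Dh)^{1/(s-1)}$ over each fiber, up to a factor measuring how much the cubes at these scales overlap. We prove that these cubes form a sparse family, in the sense used in harmonic analysis \cite{LN}. The overlap then costs nothing on average, and this is what gives the endpoint.

\subsection{Finiteness of moments for zeros of Gaussian fields}

Let $M$ be a Riemannian manifold of dimension $n$ without boundary and let $E\to M$ be a smooth vector bundle of rank $r$. Given a random $\cC^1$ section $f$ of $E$, let $Z=f^{-1}(0)$ and let $\Zreg\subset Z$ be the set of points where $f$ vanishes transversally. We denote by $\nu$ the restriction of $\cH^{n-r}$ to $\Zreg$. The \emph{linear statistics} of $f$ are the variables $\langle\nu,\phi\rangle=\int\phi\dx\nu$, where $\phi$ belongs to the space $L^\infty_c(M)$ of bounded Borel functions with compact support.

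\begin{dfn}[Non-degeneracy]
The section $f$ is a \emph{Gaussian field} if its finite-dimensional marginals are Gaussian, not necessarily centered. It is \emph{$q$-non-degenerate} if it is $\cC^q$ and its $q$-jet $\jet_q(f,x)$ is a non-degenerate Gaussian vector for every $x\in M$. For $q=0$ this only concerns the value $f(x)$, and we say that $f$ is \emph{non-degenerate}.
\end{dfn}

For a non-degenerate Gaussian field, $\cH^{n-r}(Z\setminus\Zreg)=0$ almost surely; see \cite{AAL} or Remark~\ref{rem:sing}. So $\nu$ is the volume measure of the whole zero set.

For $n=r=1$, moments of the number of zeros were bounded by Nualart and Wschebor \cite{NW}; see also \cite[Chap.~3]{AW}. Armentano, Aza\"is, Dalmao, Le\'on and Mordecki \cite{AADLM} improved these bounds and extended them to hypersurfaces. For a non-degenerate $\cC^k$ Gaussian field with $r=1$, they obtain the moments of integer order $p<k-1$. In arbitrary codimension, the best result that we know of was proved independently by Ancona and Letendre \cite[Thms.~1.6 and 1.9]{AL}, using multijet bundles, and by Gass and Stecconi \cite{GS}. It states that, for integer $p$, the $p$-th moment is finite if $f$ is $\cC^p$ and $(p-1)$-non-degenerate. Both proofs control the $p$-point Kac--Rice formula near the diagonal, which is why jets appear. Stronger hypotheses of the same kind are used in \cite{AGLS} to obtain asymptotics of the cumulants. Our main result shows that no hypothesis on the jets is needed for finiteness.

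\begin{thm}[Finiteness of moments]\label{thm:main}
Let $p\geq 1$ be real and let $f$ be a non-degenerate Gaussian field of class $\cC^p$. Then $\E\bigl[|\langle\nu,\phi\rangle|^p\bigr]<+\infty$ for all $\phi\in L^\infty_c(M)$.
\end{thm}

The regularity cannot be lowered, for any $n$ and $r$; see Theorem~\ref{thm:optimal}. Non-degeneracy cannot be dropped either. Indeed, the product of a real Gaussian variable with a fixed smooth map can have any closed set as its zero set.

Since only values of the field are involved, Theorem~\ref{thm:main} applies directly to fields that satisfy differential equations, and to the image of a field by a linear differential operator. Gradient fields and holomorphic fields, which are treated separately in \cite{AL,GS}, become special cases.

\begin{cor}[Critical points and holomorphic fields]\label{cor:crit}
Let $p\geq 1$ be real.
\begin{enumerate}
\item Let $F:M\to\R$ be a $\cC^{p+1}$ Gaussian field such that $D_xF$ is non-degenerate for all $x$. Then the number of critical points of $F$ in any compact set has a finite $p$-th moment.
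\item The linear statistics of a non-degenerate holomorphic Gaussian section of a holomorphic vector bundle have finite moments of all orders.
\end{enumerate}
\end{cor}

For critical points, \cite{AL} assumes that $F$ is $\cC^{2p}$ and $(2p-1)$-non-degenerate, and \cite{GS} that it is $\cC^{p+1}$ and $p$-non-degenerate. For holomorphic fields, both assume that the holomorphic $(p-1)$-jet is non-degenerate.

\begin{ex}
Let $F$ be a smooth stationary Gaussian field on $\R^n$ whose spectral measure is not supported in a hyperplane through $0$. Then $D_xF$ is non-degenerate, so the number of critical points of $F$ in a compact set has finite moments of all orders. This includes Berry's random wave. As noted in \cite{AL,GS}, the equation $\Delta F+F=0$ makes its $2$-jet degenerate, so that the criteria of these papers do not apply to its higher moments.
\end{ex}

\subsection{Non-degenerate jets and non-Gaussian fields}

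Although non-degenerate jets are not needed for the $p$-th moment, they do improve integrability. For $q\in\N$ we set
\begin{equation}\label{eq:m}
m=\binom{n-r+1+q}{q}\geq q+1 .
\end{equation}
This is the dimension of the space of polynomials of degree at most $q$ in $n-r+1$ variables.

\begin{thm}[Moments of fields with non-degenerate jets]\label{thm:jets}
Let $s>1$ be real and let $q\in\N$ with $q\leq s$. If the Gaussian field $f$ is $\cC^s$ and $q$-non-degenerate, then $\E\bigl[|\langle\nu,\phi\rangle|^{sm}\bigr]<+\infty$ for all $\phi\in L^\infty_c(M)$.
\end{thm}

In particular, under the very hypotheses of \cite{AL,GS}, namely $f$ of class $\cC^p$ and $(p-1)$-non-degenerate, the moment of order $p\binom{n-r+p}{p-1}\geq p^2$ is finite. For $n=r=1$ and $s=k\in\N$, we obtain the order $k(q+1)$, where \cite{AADLM} gives the orders below $(k-\frac q2)(q+1)-1$. The proof shares with \cite{AL,GS} the idea that a non-degenerate jet controls the joint values of the field at several nearby points. We combine it with a dichotomy modeled on the broad--narrow argument of Bourgain and Guth \cite{BG}.

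\begin{thm}[Optimality]\label{thm:optimal}
Let $s\geq 1$ and let $q\in\N$ with $q\leq s$. Assume that $q\leq 1$ or $r=1$. There exists a centered $q$-non-degenerate Gaussian field $f:\R^n\to\R^r$ of class $\cC^s$ such that $\E[\nu(\I^n)^p]=+\infty$ for all $p>sm$. If $q=0$ and $r=n$, this field is a gradient.
\end{thm}

Thus Theorem~\ref{thm:main} and the first part of Corollary~\ref{cor:crit} are optimal in all dimensions, and Theorem~\ref{thm:jets} is optimal if $q\leq 1$ or $r=1$. We do not settle the remaining cases, where we do not expect $sm$ to be optimal.

\begin{ques}
What is the best exponent in Theorem~\ref{thm:jets} when $q\geq 2$ and $r\geq 2$?
\end{ques}

Finally, Gaussianity is only needed to reach the endpoint in Theorem~\ref{thm:main}.

\begin{thm}[Non-Gaussian fields]\label{thm:nongauss}
Let $s>1$ and $b>0$. Let $f:\I^n\to\R^r$ be a random field of class $\cC^s$ with $\E[\|f\|_s^b]<+\infty$. Assume that $\P(|f(x)|\leq\epsilon)=O(\epsilon^r)$ as $\epsilon\to0$, uniformly in $x$. Then $\E\bigl[\nu((0,1)^n)^p\bigr]<+\infty$ for $0<p<\frac{sb}{b+r}$.
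\end{thm}

For $r=1$ and $s=k\in\N$, the corresponding range in \cite{AADLM} is $p<\frac{(k-1)b}{b+1}$.

\subsection{Organization of the paper}

Section~\ref{sec:notation} fixes notation. Section~\ref{sec:semialg} recalls two theorems of semi-algebraic geometry and derives a property of polynomial maps. Theorem~\ref{thm:fibers} is proved in Section~\ref{sec:fibers}. Section~\ref{sec:random} deduces Theorem~\ref{thm:main} and Corollary~\ref{cor:crit}, and proves Theorem~\ref{thm:nongauss}. Theorem~\ref{thm:jets} is proved in Section~\ref{sec:jets}, and Theorem~\ref{thm:optimal} in Section~\ref{sec:optimal}.

\section{Notation: H\"older spaces and singular values}\label{sec:notation}

We collect here the conventions and standard facts used later. We write $\ii{a}{b}=[a,b]\cap\N$, and $|A|$ for the Lebesgue measure of a set $A$. Cubes have their sides parallel to the axes. The side length of $Q$ is $\ell(Q)$, and $3Q$ is the closed cube with the same center and three times the side length.

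\subsection{H\"older spaces}

Given $s\geq 1$, we always write $k=\lfloor s\rfloor$. A map is $\cC^s$ if it is $\cC^k$ and, when $s\neq k$, its $k$-th differential is locally $(s-k)$-H\"older. On a closed cube $Q$ we set
\[
\|h\|_{s,Q}=\max_{j\leq k}\,\sup_{x\in Q}\|D^j_xh\|+\sup_{x\neq x'\in Q}\frac{\|D^k_xh-D^k_{x'}h\|}{|x-x'|^{s-k}},
\]
and $\|h\|_s=\|h\|_{s,\I^n}$. If $P$ is the Taylor polynomial of order $k$ of $h$ at a point of $Q$, then
\begin{equation}\label{eq:taylor}
\sup_{x\in Q}\|D^j_x(h-P)\|\leq C(n,s)\,\ell(Q)^{s-j}\|h\|_{s,Q}\qquad\text{for }j\in\ii{0}{k}.
\end{equation}

\subsection{Singular values and the coarea formula}

The singular values of a linear map $L:\R^n\to\R^r$ are denoted by $\sigma_1(L)\geq\dots\geq\sigma_r(L)$, and $\Jac(L)$ is their product. Each $\sigma_j$ is $1$-Lipschitz for the operator norm. The operator norm of the exterior power $\wedge^iL$ is $\sigma_1(L)\cdots\sigma_i(L)$.

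If $h\in\cC^1(\I^n,\R^r)$ and $\varphi\geq0$ is Borel, the coarea formula \cite[Sect.~3.2]{Fed} reads
\begin{equation}\label{eq:coarea}
\int_{\R^r}\int_{h^{-1}(y)}\varphi\dx\cH^{n-r}\dx y=\int_{\I^n}\varphi(x)\Jac(D_xh)\dx x .
\end{equation}
In particular, if $\Jac(Dh)=0$ almost everywhere on a Borel set $A$, then $\cH^{n-r}(A\cap h^{-1}(y))=0$ for almost every $y$.

\section{Semi-algebraic sets and polynomial maps}\label{sec:semialg}

Besides the cylindrical decomposition and the dimension theory of semi-algebraic sets \cite[Chap.~2]{BCR}, we need two published results. The first is due to Kurdyka \cite{Kur}. We use its version with parameters, from \cite{KP}; see also \cite{Koc}.

\begin{thm}[Quasi-convex decomposition]\label{thm:KP}
Let $A\subset\R^d\times\R^n$ be semi-algebraic. There exist $L\geq1$ and a finite partition of $A$ into semi-algebraic sets $B$ with the following property. For all $t\in\R^d$, any two points $w,w'$ of the fiber $B_t\subset\R^n$ are joined in $B_t$ by an arc of length at most $L|w-w'|$.
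\end{thm}

The second is the Yomdin--Gromov algebraic lemma \cite{Gro}; complete proofs are given in \cite{Bur,PW}. It is not needed for Theorems~\ref{thm:fibers} and~\ref{thm:main}.

\begin{thm}[Smooth parametrization]\label{thm:YG}
Given integers $n,e,d,l$, there exists $C$ with the following property. Let $A\subset[-1,1]^n$ have dimension at most $e$ and be defined by at most $d$ polynomial equations and non-strict inequalities of degree at most $d$. Then $A$ is the union of the images of at most $C$ maps $\I^e\to A$ of class $\cC^l$, whose partial derivatives of order at most $l$ are bounded by $1$.
\end{thm}

A \emph{coordinate projection} $\pi:\R^n\to\R^{n-j}$ is a map that forgets $j$ of the coordinates. The next lemma says that, where the $j$-th singular value of a polynomial map is large, its fibers lie in boundedly many Lipschitz graphs of codimension $j$. It does so in a form which is stable under $\cC^1$ perturbations. No bound on the coefficients is assumed.

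\begin{lem}[Lipschitz graphs]\label{lem:graphs}
There exist $N_0,L_0\geq1$, depending only on $n$, $r$ and $k$, such that the following holds. Let $P:\R^n\to\R^r$ be polynomial of degree at most $k$, let $j\in\ii{1}{r}$ and let $\lambda>0$. Then $\{x:\sigma_j(D_xP)\geq\lambda\}$ is covered by at most $N_0$ sets $S$, each of which admits a coordinate projection $\pi:\R^n\to\R^{n-j}$ such that
\[
\forall x,x'\in S,\qquad |x-x'|\leq L_0\bigl(|\pi(x)-\pi(x')|+\lambda^{-1}|P(x)-P(x')|\bigr).
\]
\end{lem}

\begin{proof}
Dividing $P$ by $\lambda$, we assume that $\lambda=1$. Given $I\subset\ii{1}{r}$ and $J\subset\ii{1}{n}$ of cardinality $j$, let $\pi$ forget the coordinates in $J$, and define $F_P:\R^n\to\R^n$ by $F_P(x)=(\pi(x),(P_i(x))_{i\in I})$.

Assume that $\sigma_j(D_xP)\geq1$, and choose the rows $I$ and columns $J$ of a $j\times j$ minor of $D_xP$ of largest absolute value. Let $A$ be this submatrix, and let $A'$ be the submatrix with rows $I$ and the other columns. We have $|\det A|\geq c\,\sigma_1\cdots\sigma_j$ with $c=c(n,r)>0$, while the minors of size $j-1$ are at most $\sigma_1\cdots\sigma_{j-1}$. By Cramer's rule, the entries of $A^{-1}$ are bounded by $1/c$ and those of $A^{-1}A'$ by $1$. Hence $D_xF_P$ is invertible and $\|(D_xF_P)^{-1}\|\leq C$, where $C=C(n,r)$.

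Now fix $I$ and $J$, and identify $P$ with its vector of coefficients. The set
\[
X=\bigl\{(P,w,x): w=F_P(x),\ D_xF_P\text{ is invertible and }\|(D_xF_P)^{-1}\|\leq C\bigr\}
\]
is semi-algebraic. Its fibers over the variables $(P,w)$ are discrete, hence finite. By cylindrical decomposition, $X$ is a finite union of graphs of continuous maps $\psi:B\to\R^n$, where each $B$ is a semi-algebraic set of pairs $(P,w)$. After subdividing, the sets $B$ satisfy the conclusion of Theorem~\ref{thm:KP} with parameter $P$.

Since $\psi$ is continuous, near each point of $B_P$ the map $\psi(P,\cdot)$ is the restriction of a local inverse of $F_P$, which is $2C$-Lipschitz. So it multiplies lengths of arcs by at most $2C$. On $S=\psi(P,B_P)$ we therefore have $|x-x'|\leq 2CL|F_P(x)-F_P(x')|$. As $I$, $J$ and $\psi$ vary, these sets cover $\{\sigma_j(DP)\geq1\}$, and their number is bounded independently of $P$.
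\end{proof}

\section{Volumes of fibers}\label{sec:fibers}

This section proves Theorem~\ref{thm:fibers}. We define critical cubes in Section~\ref{subsec:cubes}, bound a weighted volume of each fiber in terms of their overlap in Section~\ref{subsec:weighted}, and estimate this overlap in Section~\ref{subsec:sparse}. The proof is completed in Section~\ref{subsec:prooffibers}. Unless stated otherwise, constants depend only on $n$, $r$ and $s$.

\subsection{Critical cubes}\label{subsec:cubes}

Let $s>1$ and $\beta=s-1$. A \emph{dyadic cube} is a half-open dyadic subcube of $[0,1)^n$. Given $h\in\cC^s(\I^n,\R^r)$, let $P_Q$ be its Taylor polynomial of order $k$ at the center of $Q$. By \eqref{eq:taylor}, there exists $c_0\in(0,1]$ such that $\|h\|_s\leq c_0$ implies
\begin{equation}\label{eq:normal}
\|D_xh\|\leq1\quad\text{and}\quad\|D_xh-D_xP_Q\|\leq\ell(Q)^\beta\qquad\text{for all dyadic $Q$ and all $x\in Q$.}
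\end{equation}
We fix such an $h$ until Section~\ref{subsec:prooffibers}, and write $\sigma_j(x)=\sigma_j(D_xh)$. With $L_0$ as in Lemma~\ref{lem:graphs}, we set
\[
K=\max(2L_0+1,\,2^{r+s+3})\qquad\text{and}\qquad\lambda(Q)=K\ell(Q)^\beta .
\]

\begin{dfn}[Critical cubes]
A dyadic cube $Q$ is \emph{critical} if there exist $x\in Q$ and $j\in\ii{1}{r}$ such that $\lambda(Q)\leq\sigma_j(x)<2^\beta\lambda(Q)$.
\end{dfn}

We call $x\in[0,1)^n$ \emph{regular} if $\sigma_r(x)>0$. For such a point, let $Q_j(x)$ be the largest dyadic cube $Q\ni x$ with $\lambda(Q)\leq\sigma_j(x)$, and let $\ell_j(x)$ be its side length. Since $\sigma_j(x)\leq1<K$, this cube has a parent, so that
\begin{equation}\label{eq:ellj}
K\ell_j(x)^\beta\leq\sigma_j(x)<2^\beta K\ell_j(x)^\beta .
\end{equation}
Hence $Q_1(x)\supset\dots\supset Q_r(x)$ are critical, and $\prod_j\ell_j(x)$ is comparable to $\Jac(D_xh)^{1/\beta}$.

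\begin{dfn}[Overlap function]
Given a family $\cF$ of dyadic cubes and $x\in\I^n$, we denote by $T_\cF(x)$ the number of $Q\in\cF$ such that $\dist(x,Q)\leq2L_0\sqrt n\,\ell(Q)$. When $\cF$ is the family of critical cubes, we write $T=T_\cF$.
\end{dfn}

\subsection{Weighted volume of a fiber}\label{subsec:weighted}

We first transfer Lemma~\ref{lem:graphs} from $P_Q$ to $h$.

\begin{lem}[Fibers in a cube]\label{lem:fibercube}
Let $Q$ be dyadic, $y\in\R^r$ and $j\in\ii{1}{r}$. The set $\{x\in Q:h(x)=y,\ \sigma_j(x)\geq\lambda(Q)\}$ is the union of at most $N_0$ sets $\Gamma$, each of which admits a coordinate projection $\pi:\R^n\to\R^{n-j}$ such that
\begin{equation}\label{eq:graph}
\forall x,x'\in\Gamma,\qquad|x-x'|\leq2L_0|\pi(x)-\pi(x')| .
\end{equation}
\end{lem}

\begin{proof}
Let $\ell=\ell(Q)$. By \eqref{eq:normal}, on this set $\sigma_j(DP_Q)\geq(K-1)\ell^\beta\geq2L_0\ell^\beta$. Moreover, if $x,x'\in Q$ and $h(x)=h(x')$, then $|P_Q(x)-P_Q(x')|\leq\ell^\beta|x-x'|$. Apply Lemma~\ref{lem:graphs} to $P_Q$ with $\lambda=2L_0\ell^\beta$. Two points of our set in the same $S$ satisfy $|x-x'|\leq L_0|\pi(x)-\pi(x')|+\frac12|x-x'|$.
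\end{proof}

\begin{prop}[Weighted volume of a fiber]\label{prop:weighted}
Let $\cF$ be a family of dyadic cubes, let $t\geq1$ and $y\in\R^r$. Let $Y\subset h^{-1}(y)$ be a Borel set of regular points. Assume that for all $x\in Y$ we have $T_\cF(x)\leq t$ and $Q_1(x),\dots,Q_r(x)\in\cF$. Then
\[
\int_Y\Jac(D_xh)^{1/\beta}\dx\cH^{n-r}(x)\leq Ct^r .
\]
\end{prop}

\begin{proof}
Set $Q_0(x)=[0,1)^n$ and $Y_j(Q)=\{x\in Y:Q_j(x)=Q\}$. We prove by decreasing induction on $j\in\ii{0}{r}$ that, for every dyadic cube $Q$,
\begin{equation}\label{eq:induction}
\int_{Y_j(Q)}\prod_{i=j+1}^r\ell_i(x)\dx\cH^{n-r}(x)\leq Ct^{r-j}\ell(Q)^{n-j}.
\end{equation}
By \eqref{eq:ellj}, the case $j=0$ is the result.

The set $Y_j(Q)$ is the union of at most $N_0$ sets $\Gamma$ satisfying \eqref{eq:graph}. This is Lemma~\ref{lem:fibercube} if $j\geq1$, and is clear with $\pi=\Id$ if $j=0$. For $j=r$, each $\Gamma$ is a $2L_0$-Lipschitz image of a subset of an $(n-r)$-dimensional cube of side $\ell(Q)$, which gives \eqref{eq:induction}.

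Let $j<r$ and fix one of the sets $\Gamma$. Let $\cF_\Gamma\subset\cF$ be the set of cubes $Q_{j+1}(x)$ with $x\in\Gamma$. They are contained in $Q$. For each $Q'\in\cF_\Gamma$, choose $x_{Q'}\in\Gamma\cap Q'$. Consider finitely many cubes of $\cF_\Gamma$ whose projections by $\pi$ have a common point, and let $Q'$ be a smallest one. If $Q''$ is any of them, then $\pi(Q')\subset\pi(Q'')$ because these are dyadic cubes. By \eqref{eq:graph}, we get $|x_{Q'}-x_{Q''}|\leq2L_0\sqrt n\,\ell(Q'')$. So all these cubes are counted in $T_\cF(x_{Q'})\leq t$.

Thus each point of $\pi(Q)$ belongs to $\pi(Q')$ for at most $t$ cubes $Q'\in\cF_\Gamma$, and
\[
\sum_{Q'\in\cF_\Gamma}\ell(Q')^{n-j}\leq t\,\ell(Q)^{n-j}.
\]
The sets $Y_{j+1}(Q')$ with $Q'\in\bigcup_\Gamma\cF_\Gamma$ cover $Y_j(Q)$, and $\ell_{j+1}=\ell(Q')$ on $Y_{j+1}(Q')$. By the induction hypothesis, the left-hand side of \eqref{eq:induction} is at most
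\[
\sum_\Gamma\sum_{Q'\in\cF_\Gamma}\ell(Q')\cdot Ct^{r-j-1}\ell(Q')^{n-j-1}\leq CN_0t^{r-j}\ell(Q)^{n-j}.\qedhere
\]
\end{proof}

\subsection{Sparseness of the critical cubes}\label{subsec:sparse}

A given point makes at most $r$ of the cubes that contain it critical. But a cube can be critical because of a very small set of its points, since singular values may vary quickly. We get around this by working with the exterior powers of $Dh$, which are close to polynomials.

\begin{lem}[Sparseness]\label{lem:sparse}
There exist $\eta>0$ and, for each critical cube $Q$, a dyadic cube $\widehat Q\subset Q$ of side $\eta\ell(Q)$, such that $\sum_{Q\text{ critical}}\one_{\widehat Q}\leq C$.
\end{lem}

\begin{proof}
Let $\omega_i=\sigma_1\cdots\sigma_i=\|\wedge^iDh\|$, with $\omega_0=1$, and let $\epsilon=2^{-s-1}\leq\frac14$. Let $Q$ be a critical cube and $\lambda=\lambda(Q)$. We define
\[
A=\max_{0\leq i\leq r}\,\sup_Q\lambda^{-i}\omega_i\qquad\text{and}\qquad v_i=\frac{\omega_i}{\lambda^iA}:Q\to[0,1].
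\]

\paragraph{Step 1: Oscillation of the $v_i$.}
By \eqref{eq:normal}, on $Q$ the singular values of $DP_Q$ differ from those of $Dh$ by at most $\lambda/K$. Expand the product of the first $i$ of them. A term containing $a\geq1$ error factors is at most $(\lambda/K)^a\omega_{i-a}\leq\lambda^iA/K$. Hence
\[
\left|v_i-\frac{\|\wedge^iDP_Q\|}{\lambda^iA}\right|\leq\frac{2^r}{K}\leq\frac\epsilon4\qquad\text{on }Q.
\]
The map $\wedge^iDP_Q/(\lambda^iA)$ is polynomial of degree at most $r(k-1)$, and has norm at most $2$ on $Q$. By equivalence of norms on polynomials and scaling, it is $C/\ell(Q)$-Lipschitz on $Q$. So there exists $\eta=2^{-b}$, with $b\geq1$ an integer depending only on $n$, $r$ and $s$, such that each $v_i$ has oscillation at most $\epsilon$ on each dyadic subcube of $Q$ of side $\eta\ell(Q)$.

Choose $i$ such that $\sup_Qv_i=1$. We say that $Q$ has \emph{type $(1,i)$} if $\inf_Qv_i<\frac12$, and \emph{type $2$} otherwise.

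\paragraph{Step 2: Cubes of type $(1,i)$.}
Such a cube satisfies $\inf_Q\omega_i<\frac12\sup_Q\omega_i$. Let $\widehat Q$ be a dyadic subcube of side $\eta\ell(Q)$ on which $\sup v_i=1$. By Step~1, $\inf_{\widehat Q}\omega_i\geq\frac34\sup_{\widehat Q}\omega_i$. So $\widehat Q$ contains no cube of type $(1,i)$. If $Q$ and $Q'$ have type $(1,i)$ and $\widehat Q\cap\widehat{Q'}\neq\emptyset$, then $Q'$ meets $\widehat Q$ without being contained in it, so $\ell(Q')>\eta\ell(Q)$. Hence a point belongs to $\widehat Q$ for at most $b$ cubes $Q$ of type $(1,i)$.

\paragraph{Step 3: Cubes of type $2$.}
Let $x\in Q$ be a point that makes $Q$ critical, and let $j$ be the largest index with $\sigma_j(x)\geq\lambda$. Then $\lambda\leq\sigma_j(x)<2^\beta\lambda$. Since $v_a/v_{a-1}=\sigma_a/\lambda$, the number $v_j(x)$ is the largest of the $v_a(x)$. Therefore
\[
v_j(x)\geq v_i(x)\geq\tfrac12\geq2\epsilon\qquad\text{and}\qquad v_{j-1}(x)\geq2^{-\beta-1}=2\epsilon .
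\]
Let $\widehat Q$ be the dyadic subcube of side $\eta\ell(Q)$ containing $x$. By Step~1, both $v_j$ and $v_{j-1}$ take values in $[\epsilon,1]$ on $\widehat Q$. Thus $\epsilon\lambda(Q)\leq\sigma_j\leq\lambda(Q)/\epsilon$ everywhere on $\widehat Q$. For a given point and a given $j$, this holds for a bounded number of dyadic values of $\ell(Q)$, because $\beta>0$. Hence a point belongs to $\widehat Q$ for a bounded number of cubes $Q$ of type $2$.
\end{proof}

The following consequence of sparseness is classical.

\begin{cor}[Integrability of the overlap]\label{cor:overlap}
For all $a\in(1,+\infty)$, we have $\|T\|_{L^a(\I^n)}\leq C(n,r,s,a)$.
\end{cor}

\begin{proof}
Let $a'$ be the conjugate exponent. Let $\varphi\geq0$ be in $L^{a'}(\I^n)$, extended by $0$, and let $\varphi^*$ be its Hardy--Littlewood maximal function. The integral of $\varphi$ over $\{\dist(\cdot,Q)\leq2L_0\sqrt n\,\ell(Q)\}$ is at most $C|Q|\inf_Q\varphi^*\leq C\int_{\widehat Q}\varphi^*$. Summing over the critical cubes, Lemma~\ref{lem:sparse} and the maximal theorem give $\int T\varphi\leq C\int_{\I^n}\varphi^*\leq C\|\varphi\|_{L^{a'}}$. We conclude by duality.
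\end{proof}

\subsection{Proof of Theorem~\ref{thm:fibers} and a uniform version}\label{subsec:prooffibers}

\begin{proof}[Proof of Theorem~\ref{thm:fibers}]
The case $s=1$ is \eqref{eq:coarea}, so let $s>1$. Both sides of the inequality are homogeneous of degree $r$ in $h$, so we may assume that $\|h\|_s=c_0$.

For an integer $t\geq1$, let $Y_t(y)$ be the set of regular points of $h^{-1}(y)$ where $T=t$, and let $V_t(y)=\cH^{n-r}(Y_t(y))$. We have $T\geq1$ at regular points, and $T<+\infty$ almost everywhere by Corollary~\ref{cor:overlap}. By the remark following \eqref{eq:coarea}, we get $\cH^{n-r}(h^{-1}(y))=\sum_tV_t(y)$ for almost every $y$.

H\"older's inequality and Proposition~\ref{prop:weighted}, applied to the family of critical cubes, give
\[
V_t(y)^s\leq\left(\int_{Y_t(y)}\Jac(Dh)^{1/\beta}\dx\cH^{n-r}\right)^{\beta}\int_{Y_t(y)}\frac{\dx\cH^{n-r}}{\Jac(Dh)}\leq Ct^{r\beta}\int_{Y_t(y)}\frac{\dx\cH^{n-r}}{\Jac(Dh)} .
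\]
We integrate in $y$, and use \eqref{eq:coarea} and Corollary~\ref{cor:overlap} with $a=r\beta+2s$:
\[
\int_{\R^r}V_t(y)^s\dx y\leq Ct^{r\beta}\,|\{T=t\}|\leq Ct^{-2s}.
\]
Hence $\sum_t\|V_t\|_{L^s}\leq C\sum_tt^{-2}$, and Minkowski's inequality concludes the proof.
\end{proof}

In Section~\ref{sec:jets} we rescale small cubes to unit size, which makes the polynomial part of the map very large. We will then need the following local form of Theorem~\ref{thm:fibers}.

\begin{cor}[Uniformity in the polynomial part]\label{cor:uniform}
Let $U\subset\I^n$ be a closed cube and let $B\geq1$. Let $P:\R^n\to\R^r$ be polynomial of degree at most $k$ and let $R\in\cC^s(U,\R^r)$. Let $\Psi:U\to GL_r(\R)$ satisfy $\|\Psi\|_{s,U}\leq B$ and $\sup_U\|\Psi^{-1}\|\leq B$. Then
\[
\int_{|a|\leq1}\cH^{n-r}\bigl(\{u\in U:P(u)+R(u)+\Psi(u)a=0\}\bigr)^s\dx a\leq C\bigl(1+\|R\|_{s,U}\bigr)^r,
\]
where $C$ depends only on $n$, $r$, $s$, $U$ and $B$.
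\end{cor}

\begin{proof}
Let $L=B+\|R\|_{s,U}$. For $|a|\leq1$, all the zeros lie in $\{|P|\leq L\}$. By Theorem~\ref{thm:YG}, the set $\{(u,v)\in U\times[-1,1]^r:P(u)=Lv\}$ is the union of the images of a bounded number of maps $(\psi,\chi):\I^n\to U\times[-1,1]^r$ with bounded $\cC^{k+1}$ norm. For each of them, set
\[
h=-(\Psi\circ\psi)^{-1}(L\chi+R\circ\psi),
\]
so that $\|h\|_s\leq CL$. The zero set with parameter $a$ is covered by the sets $\psi(h^{-1}(a))$. Since the maps $\psi$ are uniformly Lipschitz, the result follows from Theorem~\ref{thm:fibers}.
\end{proof}

\section{Application to zeros of random fields}\label{sec:random}

We now turn to random fields. After describing a local model for Gaussian fields, we prove Theorem~\ref{thm:main} by writing the zero set as a fiber of a map above an independent Gaussian point. We then treat non-Gaussian fields.

\subsection{Local model for Gaussian fields}\label{subsec:local}

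In a chart over which $E$ is trivial, a Gaussian section reads as a Gaussian field $f:\Omega\to\R^r$, with $\Omega\subset\R^n$ open. It has the same regularity and non-degeneracy as the section. The Riemannian and Euclidean Hausdorff measures are comparable on compact sets. Hence, by compactness and Minkowski's inequality, Theorems~\ref{thm:main} and~\ref{thm:jets} reduce to the following statement: each $x_0\in\Omega$ has a neighborhood $Q$ such that the Euclidean volume $\nu(Q)$ has the required moment.

\begin{lem}[Gaussian regression]\label{lem:regression}
Let $f:\Omega\to\R^r$ be a $q$-non-degenerate Gaussian field of class $\cC^s$, with $q\leq s$. Let $x_0\in\Omega$ and $d=r\binom{n+q}{q}$. On some closed cube $Q_*$ centered at $x_0$ we have $f=f_0+\Phi\zeta$, where:
\begin{enumerate}
\item $\zeta$ is a standard Gaussian vector in $\R^d$, independent of the field $f_0$;
\item $\Phi$ is a deterministic $\cC^s$ map with values in the $r\times d$ matrices, and $\xi\mapsto\jet_q(\Phi\xi,x)$ is a linear isomorphism for all $x\in Q_*$;
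\item $\|f\|_{s,Q_*}$ and $\|f_0\|_{s,Q_*}$ have finite moments of all orders.
\end{enumerate}
\end{lem}

\begin{proof}
On a closed cube, the $\cC^s$ norm of $f$ is comparable to an almost surely finite supremum of countably many jointly Gaussian variables. It has finite moments of all orders by Fernique's theorem \cite[Sect.~2.8]{Bog}. Write $\jet_q(f,x_0)=\E[\jet_q(f,x_0)]+\Sigma\zeta$, with $\Sigma$ invertible and $\zeta$ standard. Let $\Phi(x)=\E[f(x)\,{}^t\zeta]$, which is $\cC^s$ by dominated convergence. Then $f_0=f-\Phi\zeta$ is uncorrelated with $\zeta$, hence independent of it. Finally $\jet_q(\Phi\xi,x_0)=\Sigma\xi$, and invertibility persists near $x_0$.
\end{proof}

\subsection{Proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:crit}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Lemma~\ref{lem:regression} with $q=0$ and $s=p$. The matrix $\Phi$ is invertible on $Q_*$. Let $h=-\Phi^{-1}f_0$. This map is independent of $\zeta$, and $\|h\|_{p,Q_*}$ has finite moments of all orders. Since $f=\Phi(\zeta-h)$, we have $Z\cap Q_*=h^{-1}(\zeta)$. The density of $\zeta$ is at most $1$, so Theorem~\ref{thm:fibers}, rescaled to $Q_*$, gives
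\[
\E\bigl[\nu(Q_*)^p\bigr]\leq\E\left[\int_{\R^r}\cH^{n-r}\bigl(h^{-1}(y)\bigr)^p\dx y\right]\leq C\,\E\bigl[\|h\|_{p,Q_*}^r\bigr]<+\infty.\qedhere
\]
\end{proof}

\begin{rem}\label{rem:sing}
In this proof, $Df=-\Phi\,Dh$ on $Z$. By the remark following \eqref{eq:coarea}, the set $Z\setminus\Zreg$ is therefore almost surely $\cH^{n-r}$-negligible.
\end{rem}

\begin{proof}[Proof of Corollary~\ref{cor:crit}]
The differential $DF$ is a non-degenerate $\cC^p$ Gaussian section of $T^*M$. A non-degenerate holomorphic Gaussian section is a non-degenerate $\cC^\infty$ Gaussian section of the underlying real bundle. Theorem~\ref{thm:main} and Remark~\ref{rem:sing} apply in both cases.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:nongauss}: non-Gaussian fields}

Here we replace Lemma~\ref{lem:sparse} by a trivial bound on the overlap, which loses a logarithm.

\begin{proof}[Proof of Theorem~\ref{thm:nongauss}]
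Let $L\geq1$, $\delta\in(0,\frac12)$ and $\delta'=(L/c_0)^r\delta$. Write $\nu((0,1)^n)=V_1+V_2$, where $V_1$ is the volume of the zeros with $\Jac(Df)\geq\delta'$.

On the event $\{\|f\|_s\leq L\}$, the map $h=c_0f/L$ satisfies \eqref{eq:normal}. At the zeros counted in $V_1$ we have $\Jac(Dh)\geq\delta$. Hence $\sigma_j\geq\delta$ for all $j$, and $\ell_j\geq c\delta^{1/\beta}$ by \eqref{eq:ellj}. The family $\cF$ of all dyadic cubes of side at least $c\delta^{1/\beta}$ satisfies $T_\cF\leq C\log(1/\delta)$. By Proposition~\ref{prop:weighted}, on this event,
\[
V_1\leq C\delta^{-1/\beta}\log^r(1/\delta).
\]

Let $O=\{x\in(0,1)^n:0<\Jac(D_xf)<\delta'\}$. On this open set $f$ is a submersion, so $y\mapsto\cH^{n-r}(O\cap f^{-1}(y))$ is lower semi-continuous. Its value at $0$ is $V_2$. Averaging over $|y|\leq\epsilon$ and using \eqref{eq:coarea}, we get
\[
V_2\leq C\delta'\liminf_{\epsilon\to0}\epsilon^{-r}\,\bigl|\{x\in\I^n:|f(x)|\leq\epsilon\}\bigr| .
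\]
Thus $\E[V_2]\leq C\delta'$ by Fatou's lemma.

Fix $\tau\in(0,\beta)$. For large $t$, take $\delta=t^{\tau-\beta}$ and $L=t^{s/(b+r)}$. Then $V_1\leq t$ on $\{\|f\|_s\leq L\}$, so Markov's inequality gives
\[
\P(V_1+V_2>2t)\leq CL^{-b}+CL^r\delta/t\leq Ct^{\tau-\frac{sb}{b+r}} .
\]
Since $\tau$ is arbitrarily small, this proves the theorem.
\end{proof}

\section{Fields with non-degenerate jets}\label{sec:jets}

In this section we prove Theorem~\ref{thm:jets}. If the zeros in a cube are well spread, the $m$-th power of their volume is controlled by the zeros of $(x_1,\dots,x_m)\mapsto(f(x_1),\dots,f(x_m))$ in a region where this field is non-degenerate. Theorem~\ref{thm:fibers} then multiplies the exponent $m$ by $s$. If they are not well spread, we pass to smaller cubes.

We fix $s>1$ and $q\leq s$. Let $m$ be given by \eqref{eq:m}, and set $p=sm$ and $\gamma=\min(1,s-1)$. We use $Q_*$, $\Phi$, $\zeta$ and $d$ from Lemma~\ref{lem:regression}.

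\subsection{A dichotomy for measures}

For $\uu=(u_1,\dots,u_m)\in(\I^n)^m$, let $W(\uu)=(u_i^\alpha)_{1\leq i\leq m,\,|\alpha|\leq q}$ be the matrix of the evaluation of polynomials of degree at most $q$ at the $u_i$. Let $G=\det(W\,{}^tW)$. This continuous function is positive exactly where $W$ has rank $m$. For $\theta>0$, we set $\cU_\theta=\{G\geq\theta\}$.

\begin{lem}[Concentrated or spread]\label{lem:dichotomy}
There exists $C_0=C_0(n,r,q)\geq1$ such that, for each integer $N\geq2$, there exists $\theta>0$ with the following property. Divide $[0,1)^n$ into $N^n$ equal half-open cubes. Then every finite Borel measure $\mu$ on $[0,1)^n$ satisfies one of the following conditions.
\begin{enumerate}
\item[(a)] A union of at most $C_0N^{n-r}$ of these cubes carries at least half of the mass of $\mu$.
\item[(b)] $\mu([0,1)^n)^m\leq\theta^{-1}\mu^{\otimes m}(\cU_\theta)$.
\end{enumerate}
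\end{lem}

\begin{proof}
Let $X\subset\R^n$ have dimension at most $n-r$ and be defined by equations of degree at most $q$. By Theorem~\ref{thm:YG} with $l=1$, the set $X\cap\I^n$ meets the closures of at most $C_0N^{n-r}$ of our cubes. This defines $C_0$.

Suppose that no $\theta$ works for some $N$. Then there are probability measures $\mu_i$ violating (a) such that $\mu_i^{\otimes m}(\cU_{1/i})<1/i$. Along a subsequence they converge weakly to a probability measure $\mu$ on $\I^n$, and $\int G\dx\mu^{\otimes m}=0$. So $G=0$ on $(\operatorname{supp}\mu)^m$. Hence the restrictions to $\operatorname{supp}\mu$ of the polynomials of degree at most $q$ form a space of dimension less than $m$.

Let $X$ be the common zero set of those polynomials of degree at most $q$ that vanish on $\operatorname{supp}\mu$. The space of restrictions to $X$ has the same dimension, less than $m$. If $\dim X\geq n-r+1$, some coordinate projection of $X$ to $\R^{n-r+1}$ has non-empty interior. The polynomials in these $n-r+1$ variables then restrict injectively to $X$, which contradicts \eqref{eq:m}. So $\dim X\leq n-r$.

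Remove from $\I^n$ the closed cubes of the subdivision that do not meet $X$. What remains is relatively open and contains $\operatorname{supp}\mu$, so its $\mu_i$-measure tends to $1$. Hence $\mu_i$ satisfies (a) for large $i$, a contradiction.
\end{proof}

\subsection{A multiscale bound on the volume}

Consider a cube $Q=x_Q+\ell[0,1)^n$ with $\ell\leq1$ and $3Q\subset Q_*$. For $g\in\cC^s(Q_*,\R^r)$, let $\Lambda(g)=1+\|g\|_{s,Q_*}$ and $g_Q(u)=\ell^{-s}g(x_Q+\ell u)$. With $C_1=3\sqrt n$, we have
\begin{equation}\label{eq:osc}
\forall x,x'\in3Q,\qquad\|D_xg-D_{x'}g\|\leq C_1\Lambda(g)\ell^\gamma .
\end{equation}
Let $S_Q$ be the set of maps $g$ having a zero $x\in\overline Q$ with $\sigma_r(D_xg)\leq2C_1\Lambda(g)\ell^\gamma$. Given $\theta>0$, let
\[
B_Q(g)=\cH^{(n-r)m}\bigl(\{\uu\in\cU_\theta:g_Q(u_1)=\dots=g_Q(u_m)=0\}\bigr).
\]

\begin{prop}[Multiscale bound]\label{prop:multiscale}
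There exists $C_2=C_2(n,r,q,s)$ such that the following holds. Let $N\geq2$ and let $\theta$ be given by Lemma~\ref{lem:dichotomy}. Let $Q_0$ be a cube as above, and let $\cD_j$ be its subdivision into $N^{nj}$ equal cubes. For all $g\in\cC^s(Q_*,\R^r)$, the volume $\nu_g(Q_0)$ of the regular zeros of $g$ in $Q_0$ satisfies
\[
\left(\frac{\nu_g(Q_0)}{\ell(Q_0)^{n-r}}\right)^p\leq C_2+\sum_{j\geq0}(C_2N^{r-n})^j\sum_{Q\in\cD_j}\one_{S_Q}(g)\bigl(C_2+\theta^{-s}B_Q(g)^s\bigr).
\]
\end{prop}

\begin{proof}
Let $\delta>0$ and $Z_\delta=\{g=0,\ \sigma_r(Dg)\geq\delta\}$. Set $V(Q)=\ell(Q)^{r-n}\cH^{n-r}(Z_\delta\cap Q)$. By monotone convergence, it is enough to bound $V(Q_0)^p$ by the right-hand side. Call $Q$ \emph{singular} if $Z_\delta\cap Q$ contains a point where $\sigma_r(Dg)\leq2C_1\Lambda(g)\ell(Q)^\gamma$. This implies that $g\in S_Q$. Since $\delta>0$, small enough cubes are not singular.

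Assume that $Q$ is not singular and that there exists $x\in Z_\delta\cap Q$. If $x'$ and $x''$ are zeros of $g$ in $Q$, then \eqref{eq:osc} gives $|D_xg(x'-x'')|\leq\frac12\sigma_r(D_xg)|x'-x''|$. So $|x'-x''|$ is at most twice the norm of the orthogonal projection of $x'-x''$ onto $\ker D_xg$. Hence $V(Q)\leq A$ for all non-singular $Q$, where $A=A(n)$. In particular, $V$ is finite on all our cubes.

Now let $Q\in\cD_j$. Rescale $Z_\delta\cap Q$ to $[0,1)^n$, and let $\mu$ be the restriction of $\cH^{n-r}$ to the resulting set. It has mass $V(Q)$ and is carried by a $\cC^1$ submanifold of dimension $n-r$, so $\mu^{\otimes m}(\cU_\theta)\leq B_Q(g)$. We apply Lemma~\ref{lem:dichotomy} to $\mu$.

In case (b), we get $V(Q)^p\leq\theta^{-s}B_Q(g)^s$. In case (a), we get $V(Q)\leq2N^{r-n}\sum V(Q')$, where the sum runs over at most $C_0N^{n-r}$ cubes $Q'\in\cD_{j+1}$ contained in $Q$. H\"older's inequality then gives $V(Q)^p\leq2^pC_0^{p-1}N^{r-n}\sum V(Q')^p$, and the non-singular $Q'$ contribute at most $(2C_0A)^p$ to this bound. In both cases,
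\[
V(Q)^p\leq C_2+\theta^{-s}B_Q(g)^s+C_2N^{r-n}\sum_{\substack{Q'\in\cD_{j+1},\ Q'\subset Q\\ Q'\text{ singular}}}V(Q')^p,
\]
where $C_2\geq A^p$ does not depend on $N$. If $Q_0$ is not singular, then $V(Q_0)^p\leq C_2$. Otherwise we iterate this inequality from $Q_0$. The iteration stops after finitely many steps and gives the result.
\end{proof}

\subsection{Contribution of one cube}

A cube of side $\ell$ meets $Z$ with probability of order at most $\ell^r$. The next estimate says that the terms in Proposition~\ref{prop:multiscale} are smaller than this by a power of $\ell$.

\begin{prop}[Contribution of one cube]\label{prop:onecube}
Let $\theta>0$. There exist $\ell_*\in(0,1]$ and $C$ such that, for all cubes $Q$ of side $\ell\leq\ell_*$ with $3Q\subset Q_*$,
\[
\E\bigl[\one_{S_Q}(f)\bigl(1+B_Q(f)^s\bigr)\bigr]\leq C\ell^{r+\gamma/2}.
\]
\end{prop}

\begin{proof}
Constants may depend on $\theta$ and on the law of $f$, but not on $Q$.

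\paragraph{Step 1: Perturbations adapted to $Q$.}
Let $a=(a_\alpha)_{|\alpha|\leq q}\in\R^d$, with $a_\alpha\in\R^r$. By Lemma~\ref{lem:regression}, there is a unique $\xi(a)\in\R^d$ such that $\partial^\alpha(\Phi\xi(a))(x_Q)=\alpha!\,\ell^{s-|\alpha|}a_\alpha$ for all $|\alpha|\leq q$. It is linear in $a$, and $|\xi(a)|\leq C\ell^{s-q}|a|\leq C|a|$. Define $\Psi$ on $\I^n$ by $\Psi(u)a=(\Phi\xi(a))_Q(u)$.

The map $\Psi a$ has the same $q$-jet at $0$ as $\sum a_\alpha u^\alpha$. For $q\leq j\leq k$, its $j$-th differential is $\ell^{j-s}D^j_{x_Q+\ell u}(\Phi\xi(a))$, which has norm at most $C\ell^{j-q}|a|$. The H\"older seminorm of its $k$-th differential is at most $C|\xi(a)|$. By uniform continuity of $D^q\Phi$, the oscillation of its $q$-th differential is $o(1)|a|$ as $\ell\to0$, uniformly in $Q$. Therefore
\begin{equation}\label{eq:Psi}
\|\Psi\|_s\leq C\qquad\text{and}\qquad\sup_{u\in\I^n}\Bigl|\Psi(u)a-\sum_{|\alpha|\leq q}a_\alpha u^\alpha\Bigr|\leq o(1)|a| .
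\end{equation}

\paragraph{Step 2: Averaging over the perturbations.}
We claim that, if $\ell_*$ is small enough, then for all $g\in\cC^s(Q_*,\R^r)$,
\begin{equation}\label{eq:average}
\int_{|a|\leq1}B_Q\bigl(g+\Phi\xi(a)\bigr)^s\dx a\leq C\Lambda(g)^{rm}.
\end{equation}
By \eqref{eq:taylor}, we have $g_Q=P+R$, where $P$ is polynomial of degree at most $k$ and $\|R\|_s\leq C\Lambda(g)$. We need to bound the volume of the zeros in $\cU_\theta$ of
\[
\uu\longmapsto\bigl(P(u_i)+R(u_i)+\Psi(u_i)a\bigr)_{1\leq i\leq m}\in\R^{rm}.
\]
Cover the compact set $\cU_\theta$ by finitely many closed cubes $U\subset\I^{nm}$, on each of which a fixed $m\times m$ minor of $W$ does not vanish. Fix $U$ and write $a=(a',a'')$, where $a'\in\R^{rm}$ gathers the $a_\alpha$ indexed by the columns of this minor. By \eqref{eq:Psi}, if $\ell_*$ is small then $a'\mapsto(\Psi(u_i)(a',0))_{i}$ is invertible on $U$, with bounded inverse. For each $a''$ with $|a''|\leq1$, we apply Corollary~\ref{cor:uniform} in dimensions $(nm,rm)$, including the term in $a''$ in the remainder. Integrating in $a''$ and summing over $U$ proves \eqref{eq:average}.

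\paragraph{Step 3: Translating the Gaussian vector.}
For any Borel function $X\geq0$ and any $\xi\in\R^d$, a change of variables in $\zeta$ gives
\[
\E[X(f)]=\E\bigl[X(f+\Phi\xi)\,e^{-\langle\xi,\zeta\rangle-|\xi|^2/2}\bigr].
\]
Let $|a|\leq1$. By \eqref{eq:Psi}, on $\overline Q$ we have $|\Phi\xi(a)|\leq C\ell^s$ and $\|D(\Phi\xi(a))\|\leq C\ell^{s-1}\leq C\ell^\gamma$. Moreover $\Lambda(f+\Phi\xi(a))\leq C\Lambda(f)$. So, if $f+\Phi\xi(a)\in S_Q$, then the following event occurs:
\[
\mathcal E=\bigl\{\exists x\in\overline Q:\ |f(x)|\leq C\ell^s\text{ and }\sigma_r(D_xf)\leq C\Lambda(f)\ell^\gamma\bigr\}.
\]
This event does not depend on $a$. Take $X=\one_{S_Q}(1+B_Q^s)$ and $\xi=\xi(a)$, and average over $|a|\leq1$. By \eqref{eq:average} and H\"older's inequality, for any $\tau\in(0,1)$,
\begin{equation}\label{eq:shift}
\E[X(f)]\leq C\,\E\bigl[\one_{\mathcal E}\,\Lambda(f)^{rm}e^{C|\zeta|}\bigr]\leq C_\tau\,\P(\mathcal E)^{1-\tau}.
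\end{equation}

\paragraph{Step 4: Probability of $\mathcal E$.}
Let $L=\ell^{-\gamma/(4r)}$. Assume that $\mathcal E$ occurs at $x$ and that $\Lambda(f)\leq L$. There is a subspace $H\subset\R^n$ of dimension $n-r+1$ on which $D_xf$ has norm $\sigma_r(D_xf)\leq CL\ell^\gamma$. Consider the points $x+v+w$, where $v\in H$, $|v|\leq\ell/2$, $w\in H^\perp$ and $|w|\leq\ell^{1+\gamma}/2$. They lie in $3Q$ and fill a set of measure $c\,\ell^{n+\gamma(r-1)}$. By \eqref{eq:osc}, and since $s\geq1+\gamma$, we have $|f|\leq CL\ell^{1+\gamma}$ at these points.

On the other hand, the density of $f(x')$ is bounded uniformly in $x'\in Q_*$. So the expected measure of $\{x'\in3Q:|f(x')|\leq CL\ell^{1+\gamma}\}$ is at most $C\ell^nL^r\ell^{r(1+\gamma)}$. Markov's inequality gives
\[
\P\bigl(\mathcal E\cap\{\Lambda(f)\leq L\}\bigr)\leq CL^r\ell^{r+\gamma}=C\ell^{r+3\gamma/4}.
\]
Since $\Lambda(f)$ has finite moments of all orders, $\P(\Lambda(f)>L)\leq C\ell^{r+\gamma}$. Hence $\P(\mathcal E)\leq C\ell^{r+3\gamma/4}$, and we conclude by taking $\tau$ small in \eqref{eq:shift}.
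\end{proof}

\subsection{Proof of Theorem~\ref{thm:jets}}

\begin{proof}[Proof of Theorem~\ref{thm:jets}]
Choose an integer $N\geq2$ with $N^{\gamma/2}>C_2$. Let $\theta$ be given by Lemma~\ref{lem:dichotomy}, and then let $\ell_*$ be given by Proposition~\ref{prop:onecube}. Let $Q_0$ be a cube centered at $x_0$, of side at most $\ell_*$, with $3Q_0\subset Q_*$. Propositions~\ref{prop:multiscale} and~\ref{prop:onecube} give
\[
\E\bigl[\nu(Q_0)^p\bigr]\leq C+C\sum_{j\geq0}(C_2N^{r-n})^jN^{nj}N^{-j(r+\gamma/2)}=C+C\sum_{j\geq0}\bigl(C_2N^{-\gamma/2}\bigr)^j<+\infty .
\]
By Section~\ref{subsec:local}, this proves the theorem.
\end{proof}

\section{Optimality of the exponents}\label{sec:optimal}

The examples in Theorem~\ref{thm:optimal} are obtained by adding a random polynomial to a fixed map that oscillates at every scale.

\begin{proof}[Proof of Theorem~\ref{thm:optimal}]
We first build the field, then bound the tail of $\nu(\I^n)$ from below.

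\paragraph{Step 1: Definition of the field.}
Let $\chi$ be smooth, compactly supported in $(0,1)$, and equal to $1$ on $[\frac13,\frac23]$. Let $\chi_j$ be the function obtained by mapping $[0,1]$ affinely onto $[\frac1{j+1},\frac1j]$. Set $\delta_j=j^{-2}2^{-js}$ and
\[
w(t)=\sum_{j\geq1}\delta_j\,\chi_j(t)\sin(2^jt).
\]
The $j$-th term has $\cC^s$ norm $O(j^{-2})$, so $w$ is $\cC^s$. For large $j$, there are points $t_0<\dots<t_{N_j}$ in $[0,1]$, with $N_j\geq c\,2^jj^{-2}$, at which $w$ takes the values $\pm\delta_j$ alternately.

Let $P=(P_1,\dots,P_r)$ be a polynomial map of degree at most $q$ on $\R^n$ with independent standard Gaussian coefficients. Let $\xi$ be a standard Gaussian variable independent of $P$. We define
\[
f(x)=P(x)+\xi\,\bigl(x_1,\dots,x_{r-1},w(x_r)\bigr).
\]
This field is centered and $\cC^s$. It is $q$-non-degenerate because $P$ is. If $q=0$ and $r=n$, it is a gradient.

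\paragraph{Step 2: Lower bound.}
Write $x=(x',x'')\in\R^{r-1}\times\R^{n-r+1}$. Since $q\leq1$ or $r=1$, the first $r-1$ components of $f$ are affine. Consider the event that $\xi\in[1,2]$ and that $P_1,\dots,P_{r-1}$ are close enough to the constant $-\frac12$. It has positive probability. On this event, the common zeros of the first $r-1$ components form the graph $x'=A(x'')$ of an affine map sending $\I^{n-r+1}$ into $\I^{r-1}$.

Given $(\xi,P_1,\dots,P_{r-1})$ in this event, $u(x'')=P_r(A(x''),x'')$ is a centered Gaussian vector with bounded variance, in the $m$-dimensional space of polynomials of degree at most $q$ in $x''$. Hence, with probability at least $c\,\delta_j^m$, we also have $|u|<\delta_j$ on $\I^{n-r+1}$.

In this case $u+\xi w(x_r)$ changes sign between $x_r=t_{i-1}$ and $x_r=t_i$, for each $i$ and each $(x_{r+1},\dots,x_n)\in\I^{n-r}$. So each of the $N_j$ disjoint slabs $\{t_{i-1}<x_r<t_i\}$ contains a part of $Z\cap\I^n$ that projects onto $\I^{n-r}$. By Remark~\ref{rem:sing}, it follows that $\nu(\I^n)\geq N_j$ almost surely on this event. Therefore
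\[
\E\bigl[\nu(\I^n)^p\bigr]\geq c\,\delta_j^mN_j^p\geq c\,j^{-2(m+p)}2^{j(p-sm)},
\]
which tends to infinity with $j$ if $p>sm$.
\end{proof}

\end{document}
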